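\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\begin{document}

\title[Maximal Galois images from congruences]{Hyperelliptic curves with maximal Galois images from congruences alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, hyperelliptic curves, inverse Galois problem}
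\subjclass[2020]{Primary 11F80, Secondary 11G30, 12F12}

\begin{abstract}
We give a short proof of a theorem of Anni and Dokchitser on explicit hyperelliptic curves with maximal mod~$\ell$ Galois images. The proof uses only finitely many decomposition groups, all at primes different from $\ell$. It needs neither their Goldbach-type hypothesis on the genus nor their condition on triple roots.

For every $g\geq 4$ we specify an integer $N$ and a monic polynomial $f_0\in\Z[x]$ of degree $2g+2$ with the following property. If $f\equiv f_0 \bmod N$ has the same degree, then the $\ell$-torsion field of the Jacobian of $y^2=f(x)$ has Galois group $\GSp_{2g}(\F_\ell)$ for every odd prime $\ell$, and $S_{2g+2}$ for $\ell=2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\ell$-torsion of the Jacobian $J$ of a genus $g$ curve over $\Q$ generates a field whose Galois group lies in $\GSp_{2g}(\F_\ell)$. One would like to write down curves for which this group is as large as possible for all $\ell$ at once. For a hyperelliptic curve this means $\GSp_{2g}(\F_\ell)$ when $\ell$ is odd and $S_{2g+2}$ when $\ell=2$. Hall \cite{Hall11} gave a criterion for surjectivity at all sufficiently large $\ell$, and particular curves of genus $2$ and $3$ are treated in \cite{Die}, \cite{ALS}, \cite{Zyw} and \cite{LSTX}. The last of these papers also shows that hyperelliptic curves with maximal image have density~$1$. Anni and Dokchitser \cite{AD} gave an explicit construction in every genus that satisfies a strong form of Goldbach's conjecture.

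The purpose of this article is to give a simpler proof of their theorem. The proof yields the following stronger statement.

\begin{thm}\label{main}
Let $g\geq4$. There are an explicit integer $N$ and an explicit monic polynomial $f_0\in\Z[x]$ of degree $2g+2$ such that every $f\in\Z[x]$ of degree $2g+2$ with $f\equiv f_0\bmod N$ is squarefree, and $J=\Jac(y^2=f(x))$ satisfies
$$\Gal(\Q(J[\ell])/\Q)\cong\begin{cases}\GSp_{2g}(\F_\ell)&\text{for every odd prime }\ell,\\ S_{2g+2}&\text{for }\ell=2.\end{cases}$$
\end{thm}

Theorem~1.1 of \cite{AD} is this statement under two further hypotheses. The first is that $2g+2$ is a sum of two primes in two ways, with a further prime lying between the summands and $2g+2$. The second is that $f \bmod p$ has no root of multiplicity greater than $2$ for any $p\nmid N$. The first hypothesis forces $2g+2\geq10$, so Theorem~\ref{main} contains their result. Our $N$ and $f_0$ differ from theirs, and are given in Theorem~\ref{explicit}.

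As in \cite{AD} and its predecessors, we show that $J[\ell]$ is irreducible and primitive and that some Galois element acts as a transvection. The main saving is in primitivity. In \cite{AD} one shows that the action on a system of blocks is unramified everywhere, and applies Minkowski's theorem. This requires control of inertia at every prime, including $\ell$ itself. It is the reason for the hypothesis on triple roots, the use of Raynaud's theorem on finite flat group schemes, and the separate arguments for $\ell\leq g$ and for non-semistable $\ell$. We use Frobenius elements to rule out blocks locally, so none of this is needed. For irreducibility, one congruence modulo $32$ replaces the Goldbach decompositions. We also do without cluster pictures and the classification of groups containing a transvection. The geometric input is two classical facts, stated in \S\ref{standard}.

Several ingredients come from earlier work. The use of a factor $x^q-p$, with $p$ a primitive root modulo $q$, to produce a local constituent of dimension $q-1$ is from \cite[\S3]{AD}; compare \cite{KLS}. Lemma~\ref{quadratic} extends a lemma of \cite[\S4]{AD}. The transvection comes from a node, as in \cite{Hall11}, and the argument for $\ell=2$ is the classical one, also used in \cite{AD}. The work closest to our use of the prime $2$ is that of Konstantinou \cite{Kon}. He uses wild ramification and restriction of scalars from unramified extensions to obtain $2$-adic curves of every genus, not required to be hyperelliptic, with absolutely irreducible Tate modules. Proposition~\ref{wild} rests on the same mechanism, in which Frobenius permutes distinct representations of inertia.

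Section~\ref{s:inertia} contains the local computations. Section~\ref{s:irred} reduces irreducibility to the absence of blocks, which is proved in Section~\ref{s:prim}. Section~\ref{s:surj} supplies the group theory. In Section~\ref{s:cong} we list the congruences and prove Theorem~\ref{main}, and in Section~\ref{s:ex} we make the choices for $g=6$.

\subsection{Notation and local conditions}

Throughout, $g\geq4$, the polynomial $f\in\Z[x]$ is squarefree of degree $2g+2$, and $\ell$ is an odd prime. We write:
\begin{itemize}
\item $C$ for the curve $y^2=f(x)$, and $J$ for its Jacobian;
\item $V=J[\ell]$, with the Weil pairing $\langle\,,\rangle$ regarded as $\F_\ell$-valued;
\item $G\subseteq\GSp(V)$ for the image of $\Gal(\overline\Q/\Q)$;
\item $I_p\subset D_p$ for inertia and decomposition groups at $p$, and $\phi\in D_p$ for an arithmetic Frobenius element.
\end{itemize}
For $p\neq\ell$, the group $I_p$ preserves the pairing and $\phi$ multiplies it by $p$. The \emph{model} given by an integral hyperelliptic equation includes the usual chart at infinity, so it is a finite flat double cover of $\mathbb{P}^1$.

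\begin{dfn}
A \emph{block decomposition} is an orthogonal direct sum $V=U_1\oplus\dots\oplus U_k$, with $k\geq2$, whose summands have equal dimension and are permuted by $G$, not necessarily transitively. The blocks $U_j$ are non-degenerate, so their dimension is an even number $2m\leq g$.
\end{dfn}

\begin{dfn}\label{d:cusp}
Let $q$ be a prime with $5\leq q<2g$, and let $p>2g$ be a prime that is a primitive root modulo $q$. Put $t=g-\frac{q-1}{2}$. We say that $f$ has a \emph{$q$-cusp at $p$} if
\begin{equation}\label{e:cusp}
f\equiv(x^q-p)(x+1)\prod_{i=1}^{t}(x-a_i)^2 \bmod p^2,\qquad a_i=\frac{1}{(i+1)^2-1}.
\end{equation}
As $p>2g$, the $a_i$ are $p$-integral and $0,-1,a_1,\dots,a_t$ are distinct modulo $p$.
\end{dfn}

We will refer to three hypotheses on $f$.
\begin{itemize}
\item[(wild)] $f\equiv(x^2+2x)h(x)^2\bmod 32$, where $h\in\Z[x]$ is monic of degree $g$ and irreducible modulo $2$.
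\item[(toric)] $f\equiv H(x)^2+3\bmod 9$, where $H\in\Z[x]$ is monic of degree $g+1$. Modulo $3$, the polynomial $H$ is irreducible if $g$ is even, and is a product of two coprime irreducible polynomials of degrees $3$ and $g-2$ if $g$ is odd.
\item[(cusp)] For each prime $5\leq q<2g$, the polynomial $f$ has a $q$-cusp at two primes $p_q,p_q'$ such that $p_q(p_q+1)$ and $p'_q(p'_q+1)$ have no common odd prime factor.
\end{itemize}
Under (cusp), for each such $q$ and each $\ell$ there is a $q$-cusp at a prime $p$ with $\ell\nmid p(p+1)$.

\section{Inertia action on $J[\ell]$}\label{s:inertia}

\subsection{Two classical facts}\label{standard}

\begin{thm}[{\cite[\S7.3, \S9.2, \S9.3]{BLR}}]\label{lift}
Let $p\neq\ell$, and let $R$ be the ring of integers of a finite extension $L$ of $\Q_p^{\nr}$. Let $\cX/R$ be a flat projective curve with smooth generic fibre $\cX_L$ and integral special fibre $\overline\cX$.
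\begin{enumerate}[(i)]
\item The Tate module $T_\ell\Pic^0(\overline\cX)$ embeds in $T_\ell\Jac(\cX_L)$ as a saturated submodule on which $\Gal(\overline L/L)$ acts trivially. The embedding commutes with semilinear automorphisms of $\cX/R$.
\item $\Pic^0(\overline\cX)$ is an extension of the Jacobian of the normalisation of $\overline\cX$ by the product of a unipotent group and a torus. The torus has one factor $\mathbb{G}_m^b/\mathbb{G}_m$ for each singular point with $b$ branches.
\end{enumerate}
\end{thm}

Part (i) is Hensel's lemma for the smooth separated group scheme $\Pic^0_{\cX/R}$, whose $\ell^n$-torsion is \'etale over $R$. The unipotent group in (ii) does not contribute to the Tate module.

\begin{thm}[Picard--Lefschetz formula, {\cite[\S\S3, 9, 12]{SGA7}}]\label{PL}
Let $p\neq\ell$. Suppose that $C$ has a regular proper model over $\Z_p$ whose geometric special fibre is a nodal curve with dual graph $\Gamma$. Then there are a $D_p$-equivariant surjection $\pi\colon V\to H_1(\Gamma,\F_\ell)$ and an element $\tau\in I_p$ such that $(\tau-1)^2=0$ on $V$ and
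$$\langle v,(\tau-1)w\rangle=\pi(v)\cdot\pi(w)\qquad\text{for all }v,w\in V.$$
Here the dot product is the one for which the edges of $\Gamma$ are orthonormal.
\end{thm}

\subsection{Wild inertia at $2$}

\begin{prop}\label{wild}
If $f$ satisfies \textup{(wild)}, then every $D_2$-stable subspace of $V$ has dimension $0$, $g$ or $2g$.
\end{prop}

\begin{proof}
Write $f=(x^2+2x)h^2+32r$. The roots of $h$ are units of $\Q_2^{\nr}$ that are distinct modulo $2$. For a root $\alpha$, put $d=d_\alpha=\alpha^2+2\alpha$, and let $\chi_\alpha\colon I_2\to\{\pm1\}$ be the character attached to $\sqrt d$.

We first show that $\chi_\alpha$ occurs in $V$. Setting $x=\alpha+2X$ gives
$$x^2+2x=d\,(1+4e(X)),\qquad h(x)=2k(X),$$
where $e=(X^2+(\alpha+1)X)/d$, and $k$ is integral with $k\equiv cX\bmod 2$ for the unit $c=h'(\alpha)$. With $y=2k+4Y$, the quadratic twist $dy^2=f(x)$ becomes
$$Y^2+kY=ek^2+2r/d.$$
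The special fibre of this model is $Y^2+cXY=c^2X^2e(X)$. It is integral, because $Y=cX(Z+X/\alpha)$ turns it into $Z^2+Z=X/\alpha^2$. It has a node at the origin, because $e(0)=0$. By Theorem~\ref{lift}, the group $I_2$ fixes a non-zero vector in the $\ell$-torsion $V\otimes\chi_\alpha$ of the Jacobian of the twist.

Now let $\beta\neq\alpha$ be another root. Up to a square, $d_\alpha/d_\beta$ equals
$$\frac{1+2/\alpha}{1+2/\beta}\equiv1+2(\alpha^{-1}-\beta^{-1})\bmod4.$$
This is not a square in $\Q_2^{\nr}$, where a square that is $1$ modulo $2$ is $1$ modulo $4$. So the $\chi_\alpha$ are distinct. They remain distinct on the wild inertia group $P$, since $I_2/P$ has no quotient of order $2$.

The group $P$ acts on $V$ through a $2$-group, hence semisimply. The projector onto its $\chi_\alpha$-eigenspace $E_\alpha$ is self-adjoint, as $\chi_\alpha=\chi_\alpha^{-1}$. So $E_\alpha$ is non-zero and non-degenerate, and has dimension at least $2$. There are $g$ roots, so $V=\bigoplus_\alpha E_\alpha$. A $D_2$-stable subspace $W$ is therefore the direct sum of the $g$ spaces $W\cap E_\alpha$. Frobenius permutes these transitively, so $g$ divides $\dim W$.
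\end{proof}

\subsection{Tame inertia at a cusp}

\begin{prop}\label{cusp}
Suppose that $f$ has a $q$-cusp at $p\neq\ell$. Then the image of $I_p$ in $G$ contains an element $\sigma$ of $q$-power order such that $(\sigma-1)^2$ has rank at most $q-1$ and the following hold.
\begin{enumerate}[(i)]
\item If $\ell=q$, then $(\sigma-1)^{q-2}\neq0$.
\item If $\ell\neq q$, then $V$ is the orthogonal direct sum of the $D_p$-modules $A=(\sigma-1)V$ and $B=V^\sigma$. The module $A$ is irreducible of dimension $q-1$, and $(\phi-1)(\phi-p)=0$ on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Theorem~\ref{lift} to two models of $C$, obtaining two saturated submodules of $\Lambda=T_\ell J$.

The model $y^2=f(x)$ has an integral special fibre with nodes at $x=a_1,\dots,a_t$. The branches at these nodes are defined over $\F_p$, because $a_i^q(a_i+1)=a_i^{q+1}(i+1)^2$ is a square. This gives a $D_p$-submodule $\cT\cong\Z_\ell(1)^t$. It is isotropic, since $\phi$ multiplies the pairing on $\cT$ both by $p$ and by $p^2$. By duality, $D_p$ acts trivially on $\Lambda/\cT^\perp$.

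For the second model, let $\varpi^{2q}=p$ and put $x=\varpi^2X$, $y=\varpi^qY$. The special fibre is $Y^2=c(X^q-1)$ with $c\neq0$. It is integral and has a single branch at infinity, so we obtain a submodule $\cA$ of rank $q-1$, the Tate module of the Jacobian of its normalisation. Choose $\tau\in I_p$ with $\tau(\varpi)/\varpi$ of order $q$. On the special fibre, $\tau$ fixes $Y$ and multiplies $X$ by a primitive $q$-th root of unity. The quotient curve is rational, so $1+\tau+\dots+\tau^{q-1}=0$ on $\cA$.

Since $\tau$ acts trivially on $\cT$ and $\Lambda/\cT^\perp$, it follows that $\cA\cap\cT=0$ and $\cA\subseteq\cT^\perp$. The rank of $\cT^\perp$ is $2g-t=t+q-1$, so $\cT\oplus\cA$ has finite index in $\cT^\perp$. As $\cA$ is saturated,
$$(\tau-1)^2\Lambda\subseteq(\tau-1)\cT^\perp\subseteq\cA.$$
Wild inertia is a pro-$p$ group acting trivially on $\cT^\perp$ and $\Lambda/\cT^\perp$, so it acts trivially on $\Lambda$. Hence $\phi\tau\phi^{-1}=\tau^p$ on $\Lambda$. Let $T$ and $A$ be the images of $\cT$ and $\cA$ in $V$. Then $\dim A=q-1$ and $(\tau-1)^2V\subseteq A$.

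(i) Take $\sigma=\tau$. The module $\cA$ is free of rank one over the discrete valuation ring $\Z_q[\zeta_q]$, with $\tau$ acting as $\zeta_q$. So $\tau$ acts on $A$ as a single unipotent Jordan block of size $q-1$. In particular $\tau$ is unipotent on $V$, and so has $q$-power order.

(ii) Here $\tau-1$ is invertible on $A$, so $V=A\oplus B$ with $B=\ker(\tau-1)^2$. Take $\sigma=\tau^\ell$. It is trivial on $B$, and on $A$ it has order $q$ and no non-zero fixed vector. Thus $A=(\sigma-1)V$ and $B=V^\sigma$. These spaces are orthogonal because $\sigma$ is symplectic, and $D_p$-stable because the image of $D_p$ normalises $\langle\sigma\rangle$.

The set of eigenvalues of $\sigma$ on a non-zero $D_p$-submodule of $A$ is closed under taking $p$-th powers, so it consists of all $q-1$ primitive $q$-th roots of unity. Hence $A$ is irreducible. Finally $T\subseteq B$ and $T^\perp=T\oplus A$, so $(\phi-1)B\subseteq B\cap T^\perp=T$, on which $\phi$ acts as $p$.
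\end{proof}

\subsection{A transvection}

For $u\in V$, write $t_u$ for the map $v\mapsto v+\langle v,u\rangle u$. The \emph{transvections} in $\Sp(V)$ are the non-trivial powers of these maps.

\begin{lem}\label{transvection}
If $f\equiv(x^2-p)(x^{2g}+1)\bmod p^2$ for a prime $p\nmid2g\ell$, then $G$ contains a transvection.
\end{lem}

\begin{proof}
The special fibre of $y^2=f(x)$ is irreducible with one node, and the model is regular there because $p^2\nmid f(0)$. So the graph in Theorem~\ref{PL} is a single loop. Writing $\pi=\langle\,\cdot\,,u\rangle$ with $u\neq 0$, we get $\tau=t_u$.
\end{proof}

\section{Irreducibility}\label{s:irred}

The following proposition shows that $V$ is irreducible as soon as it has no block decomposition.

\begin{prop}\label{irred}
Suppose that $f$ satisfies \textup{(wild)} and \textup{(cusp)}. If $W\neq0,V$ is a $G$-stable subspace, then $V=W\oplus W^\perp$ is a block decomposition.
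\end{prop}

\begin{proof}
By Proposition~\ref{wild}, both $W$ and $W^\perp$ have dimension $g$, and their intersection has dimension $0$ or $g$. We must exclude $W=W^\perp$.

Choose $q\in\{5,7\}$ different from $\ell$, and write $V=A\oplus B$ as in Proposition~\ref{cusp}(ii). The order of $\sigma$ is prime to $\ell$, so $W=(W\cap A)\oplus(W\cap B)$. If $W=W^\perp$, then $W\cap A=0$, because $A$ is irreducible and non-degenerate. But then $W\subseteq B$ and $A\subseteq W^\perp=W$, a contradiction.
\end{proof}

\section{Primitivity}\label{s:prim}

\subsection{Elements that preserve every block}

\begin{lem}\label{quadratic}
Let $\gamma$ be an automorphism of a vector space which permutes the summands of a direct sum decomposition. If $(\gamma-a)(\gamma-b)=0$ for scalars with $a+b\neq0$, then $\gamma$ preserves each summand.
\end{lem}

\begin{proof}
If a summand $U$ has $\gamma U\neq U$, then also $\gamma U\neq\gamma^2U$. For $0\neq u\in U$, the non-zero vector $(a+b)\gamma u=abu+\gamma^2u$ then lies in $\gamma U\cap(U+\gamma^2U)=0$, which is absurd.
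\end{proof}

\begin{lem}\label{sigma}
The element $\sigma$ of Proposition~\ref{cusp} preserves each block of any block decomposition.
\end{lem}

\begin{proof}
If $\sigma$ moves a block $U$, then $U,\sigma U,\dots,\sigma^{q-1}U$ are distinct. So $(\sigma-1)^2$ is injective on $U\oplus\sigma U\oplus\dots\oplus\sigma^{q-3}U$, as one sees from the last non-zero component of a vector. Its rank is then at least $2(q-2)$, which exceeds $q-1$.
\end{proof}

\subsection{Blocks of dimension at least $4$}

\begin{prop}\label{large}
If $f$ satisfies \textup{(cusp)}, then there is no block decomposition with blocks of dimension $2m\geq4$.
\end{prop}

\begin{proof}
Suppose that there is one. Bertrand's postulate gives a prime strictly between $n$ and $2n-2$ for every integer $n>3$. Taking $n=2m+1$, we obtain a prime $q$ with $5<q<4m\leq2g$ and
$$2m<q-1<4m.$$
Choose a $q$-cusp at a prime $p$ with $\ell\nmid p(p+1)$, and apply Proposition~\ref{cusp}. By Lemma~\ref{sigma}, $\sigma$ preserves every block.

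If $\ell=q$, then $\sigma$ is unipotent on each block, so $(\sigma-1)^{2m}=0$. As $2m\leq q-2$, this contradicts Proposition~\ref{cusp}(i).

If $\ell\neq q$, then every block splits as $U=(U\cap A)\oplus(U\cap B)$. Since $2m$ does not divide $\dim A=q-1$, some block $U$ meets both $A$ and $B$ non-trivially. By Lemma~\ref{quadratic}, applied to $\phi$ on $B$, Frobenius preserves $U\cap B$. It therefore preserves $U$. The eigenvalues of $\sigma$ on $U\cap A$ are then closed under taking $p$-th powers, so $\dim U\geq q-1>2m$, a contradiction.
\end{proof}

\subsection{Blocks of dimension $2$}

\begin{prop}\label{planes}
If $f$ satisfies \textup{(cusp)} and \textup{(toric)}, then there is no block decomposition into planes.
\end{prop}

\begin{proof}
Suppose that $V=U_1\oplus\dots\oplus U_g$ is one. If $\ell=3$, take $\sigma$ from Proposition~\ref{cusp} with $q=5$. It is a non-trivial element of $5$-power order that preserves every block. This is impossible, since $|\GL_2(\F_3)|=48$.

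Let $\ell\geq5$, and work at $p=3$. The model $y^2=f(x)$ has the form $(y-H)(y+H)=3(1+3r(x))$ with $r\in\Z[x]$. It is regular, and its special fibre consists of the two rational curves $y=\pm H$. These are defined over $\F_3$ and cross transversally at the $g+1$ roots of $H$ modulo $3$. Let $M$ be the permutation $\F_\ell[\phi]$-module on these roots. Then $H_1(\Gamma,\F_\ell)$ is the sum-zero submodule $M^0$. Factoring out radicals in Theorem~\ref{PL} gives a $\phi$-equivariant isomorphism
$$Q:=V/V^\tau\;\cong\;M^0/\bigl(M^0\cap\F_\ell(1,\dots,1)\bigr),$$
which takes the non-degenerate form $\langle v,(\tau-1)w\rangle$ to the dot product.

On the roots, $\phi$ has odd order, no fixed point and at most two cycles. Hence:
\begin{enumerate}[(a)]
\item $\dim Q\geq g-1\geq3$, and $\phi$ acts on $Q$ as an isometry of odd order;
\item the trace of $\phi$ on $Q$ is $-1$ or $-2$;
\item $\dim Q^\phi\leq2$, since $M$, and so each of its subquotients, is generated by two elements over the principal ideal ring $\F_\ell[\phi]$.
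\end{enumerate}

By Lemma~\ref{quadratic}, $\tau$ preserves each block. So $Q$ is the orthogonal direct sum of the spaces $U_j/U_j^\tau$, which have dimension at most $1$ because $\tau$ is unipotent. Thus $Q$ is a direct sum of non-degenerate lines permuted by $\phi$. A power of $\phi$ that preserves one of these lines acts on it by $\pm1$, and hence by $1$, in view of (a). Therefore $\phi$ permutes a basis of $Q$.

By (c) this permutation has at most two cycles, and as $\dim Q\geq3$ it has at most one fixed point. So the trace of $\phi$ on $Q$ is $0$ or $1$. Since $\ell\geq5$, this contradicts (b).
\end{proof}

\section{Surjectivity}\label{s:surj}

The next result is well known; see \cite{McL}, \cite{Hall08}, \cite{ADW} and \cite{Zyw} for this and related statements. Over a prime field it has a short direct proof, which includes $\ell=3$.

\begin{prop}\label{group}
Suppose that $G$ contains a transvection, and that $V$ is irreducible and has no block decomposition. Then $G\supseteq\Sp(V)$.
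\end{prop}

\begin{proof}
Let $S=\{u\in V:t_u\in G\}$. The powers of $t_u$ are all the maps $v\mapsto v+c\langle v,u\rangle u$ with $c\in\F_\ell$. So $S$ is stable under scalars and under $G$, and it spans $V$ by irreducibility. Applying a power of $t_u$ to $v$ shows that
\begin{equation}\label{e:sum}
u,v\in S\ \text{ and }\ \langle u,v\rangle\neq0\quad\Longrightarrow\quad u+v\in S.
\end{equation}
Hence $S$ contains a non-degenerate plane $Y$. Transvections generate symplectic groups, so $G$ contains $\Sp(Y)$, acting trivially on $Y^\perp$. Put
$$Z=\{z\in Y^\perp: y+z\in S\text{ for one, equivalently every, }y\in Y\setminus\{0\}\}.$$
This set is stable under scalars. Given $z,z'\in Z$, choose $y,y'\in Y$ with $\langle y,y'\rangle\notin\{0,-\langle z,z'\rangle\}$, which is possible as $\ell\geq3$. Then \eqref{e:sum}, applied to $y+z$ and $y'+z'$, gives $z+z'\in Z$. So $Z$ is a subspace. We claim that $U=Y\oplus Z$ satisfies
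$$U\subseteq S\subseteq U\cup U^\perp.$$

Fix $y\in Y\setminus\{0\}$, and let $v\in S\setminus U^\perp$. If $v\notin Y^\perp$, then $v\in U$ by the definition of $Z$. If $v\in Y^\perp$, then $\langle v,z\rangle\neq0$ for some $z\in Z$. In this case $y+z+v\in S$ by \eqref{e:sum}, so $v\in Z$. This proves the second inclusion.

It follows that $V=U+U^\perp$, so $U$ and $Z$ are non-degenerate. By definition $U\setminus Z\subseteq S$. Given a non-zero $z\in Z$, choose $z'\in Z$ with $\langle z,z'\rangle\neq0$. Then \eqref{e:sum}, applied to $y+z+z'$ and $-y-z'$, gives $z\in S$. This proves the claim.

For $\gamma\in G$, the subspace $\gamma U$ lies in $U\cup U^\perp$, so it equals $U$ or is orthogonal to $U$. The translates of $U$ span $V$, so they form a block decomposition unless $U=V$. Hence $S=V$, and $G$ contains all transvections.
\end{proof}

\section{Congruence conditions}\label{s:cong}

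We now prove Theorem~\ref{main} in explicit form. Choose polynomials $h$ and $H$ as in (wild) and (toric). Choose also the following primes, all distinct and greater than $2g$:
\begin{itemize}
\item for each prime $5\leq q<2g$, two primitive roots $p_q,p'_q$ modulo $q$ such that $p_q(p_q+1)$ and $p'_q(p'_q+1)$ have no common odd prime factor;
\item four further primes $r_1,r_2,r_3,r_4$.
\end{itemize}
These exist by Dirichlet's theorem. Indeed $q\nmid p_q(p_q+1)$, because $-1$ is not a primitive root modulo $q$, so one may take $p'_q\equiv p_q\bmod q$ with $p'_q\equiv1\bmod p_q(p_q+1)$.

\begin{thm}\label{explicit}
Let $g\geq4$ and
$$N=2^5\cdot3^2\cdot(r_1r_2r_3r_4)^2\prod_{\substack{5\leq q<2g\\ q\text{ prime}}}(p_qp'_q)^2.$$
Using the Chinese remainder theorem, choose $f_0\in\Z[x]$ monic of degree $2g+2$ with
\begin{align*}
f_0&\equiv(x^2+2x)h(x)^2&&\bmod 2^5,\\
f_0&\equiv H(x)^2+3&&\bmod 3^2,\\
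f_0&\equiv(x^q-p)(x+1)\prod_{i=1}^{g-(q-1)/2}\Bigl(x-\frac1{i(i+2)}\Bigr)^2&&\bmod p^2\quad\text{for all $q$ and }p=p_q,p'_q,\\
f_0&\equiv(x^2-p)(x^{2g}+1)&&\bmod p^2\quad\text{for }p=r_1,r_2,\\
f_0&\equiv x^{2g+2}-r_3&&\bmod r_3^2,\\
f_0&\equiv(x^{2g+1}-r_4)(x+1)&&\bmod r_4^2.
\end{align*}
Then the conclusion of Theorem~\ref{main} holds for $N$ and $f_0$.
\end{thm}

\begin{proof}
Let $f\equiv f_0\bmod N$ have degree $2g+2$. It is Eisenstein at $r_3$, so it is irreducible and in particular squarefree.

\emph{Odd $\ell$.} The first three congruences give (wild), (toric) and (cusp). By Propositions~\ref{large} and~\ref{planes}, there is no block decomposition of $V$. So $V$ is irreducible, by Proposition~\ref{irred}. One of $r_1,r_2$ differs from $\ell$, so $G$ contains a transvection by Lemma~\ref{transvection}. Proposition~\ref{group} now gives $G\supseteq\Sp(V)$. The multiplier of the Galois action is the mod~$\ell$ cyclotomic character, which is surjective over $\Q$. Hence $G=\GSp(V)$.

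\emph{The $2$-torsion.} The Galois module $J[2]$ is the group of subsets of even size of the roots of $f$, modulo complementation. As $2g+2>4$, the group $S_{2g+2}$ acts faithfully on it, so $\Q(J[2])$ is the splitting field of $f$.

The Newton polygon of $f$ over $\Q_{r_4}$ shows that $f$ has an irreducible factor of degree $2g+1$ there. Since $f$ is irreducible over $\Q$, its Galois group is doubly transitive. Over $\Z_{r_1}$, the polynomial $f$ is the product of an Eisenstein quadratic and a polynomial with separable reduction of degree $2g$. So inertia at $r_1$ supplies a transposition, and the Galois group is $S_{2g+2}$.
\end{proof}

\section{An example}\label{s:ex}

Let $g=6$, so that $q$ runs over $5,7,11$. We may take
$$h=x^6+x+1,\qquad H=x^7+2x^2+1,\qquad(r_1,r_2,r_3,r_4)=(23,41,43,47),$$
and the following cusps:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
q&p_q,\ p'_q&f\bmod p^2\\ \hline
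5&17,\ 37&(x^5-p)(x+1)(x-\frac13)^2(x-\frac18)^2(x-\frac1{15})^2(x-\frac1{24})^2\\
7&19,\ 31&(x^7-p)(x+1)(x-\frac13)^2(x-\frac18)^2(x-\frac1{15})^2\\
11&13,\ 29&(x^{11}-p)(x+1)(x-\frac13)^2
\end{array}
$$
The congruences of Theorem~\ref{explicit} then determine one class of polynomials modulo
$$N=2^5\,(3\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot47)^2.$$
For every $f$ of degree $14$ in this class, the Jacobian of $y^2=f(x)$ has mod~$\ell$ image $\GSp_{12}(\F_\ell)$ for all odd primes $\ell$, and mod~$2$ image $S_{14}$.

\end{document}
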